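# On the Fluctuations of the Number of Incipient Spanning Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In high dimensions, the number $N_L$ of critical percolation clusters spanning the cube $[-L,L]^d$ is known to be of order $L^{d-6}$. We determine its fluctuations. For $d\ge 11$, and for any $d>6$ in which the two-point function has Green-function asymptotics, the variance of $N_L$ is also of order $L^{d-6}$. A central limit theorem holds at the rate $L^{-(d-6)/2+o(1)}$, whose exponent is optimal. The count is not Poissonian, because the exclusion between clusters lowers the variance at leading order. Using the super-Brownian limit of a single cluster, we compute both moments asymptotically and find that their ratio tends to a constant in $(0,1)$ which involves no lattice parameter.

## 1. Introduction

### *1.a Main Results*

At the percolation threshold a large cube is traversed by sparse clusters, whose number depends strongly on the dimension. Consider critical nearest-neighbor bond percolation on $\mathbb Z^d$, and let $N_L$ be the number of clusters meeting both faces
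$$A_\pm=\{x\in[-L,L]^d\cap\mathbb Z^d:\ x_1=\pm L\}.$$
Connections may leave the cube. These are the bulk boundary conditions of Aizenman [1].

Aizenman showed that if $d>6$ and the two-point function decays like $|x|^{2-d}$, then $N_L$ is typically at least of order $L^{d-6}$. Chatterjee, Hanson and Sosoe [10] proved the matching bound $\mathbf E N_L\le CL^{d-6}$. Counts of the same order for spanning clusters with prescribed properties appear in [13]. To our knowledge, the existing results stop at the order of magnitude. We prove the following.

1) The variance of $N_L$ is of order $L^{d-6}$, and is at most $(1-c)\,\mathbf E N_L$ (Theorem 1).

2) The standardized count is asymptotically Gaussian. Its Wasserstein distance from the normal law is $L^{-(d-6)/2+o(1)}$ (Theorem 1).

3) $N_L/L^{d-6}$ converges to a constant, and
$$\frac{\operatorname{Var}N_L}{\mathbf E N_L}\ \longrightarrow\ 1-\frac1{m_d}\int_{\mathbb R^d}|\nabla w|^2\ \in(0,1).$$
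Here $w$ is a combination of three solutions of $\Delta v=v^2$, and $m_d$ is an explicit super-Brownian integral (Theorem 2).

Items 1 and 2 need only $d>6$ and the asymptotics of the two-point function, so they are unconditional for $d\ge11$. Item 3 also uses the scaling limit of one cluster, established in high dimensions in [6,7]. The asymptotics of the mean follow fairly directly from that limit. The variance and the limit law depend on the interaction between distinct clusters, which is our main subject.

### *1.b Why the Count is not Poissonian*

This subsection is heuristic. A spanning cluster has about $L^4$ sites and a backbone of about $L^2$ sites. An independent copy therefore cuts its backbone with probability about $L^{6-d}$. There are $L^{2(d-6)}$ pairs of spanning clusters, so the interaction contributes to the variance at the same order as the mean.

The contribution can be computed because the clusters partition the lattice. If a quantity is a sum over the sites of a cluster, its total over all clusters does not fluctuate. We show that removing a cluster changes the expected count by approximately such a sum. As a result, the variance is asymptotically the squared distance from the indicator of spanning to the space of these sums.

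For the Gaussian limit we use Stein's method in the size-bias form of Goldstein and Rinott [12]. Coupling by the removal of a component goes back to Barbour's work on random graphs [4]. Our diagrammatic bounds follow Aizenman and Newman [2].

Section 2 states the theorems and deduces the first from three lemmas. The two principal lemmas are derived in Section 3. Section 4 identifies the constants, and the appendices contain the more routine estimates.

## 2. Gaussian Fluctuations above the Upper Critical Dimension

### *2.a Hypotheses and Known Estimates*

We write $\omega$ for the open subgraph, $|x|$ for the sup norm, and $\langle x\rangle=1+|x|$. The cube of radius $r$ about $x$ is $\Lambda_r(x)$, and $\Lambda_r=\Lambda_r(0)$. The cluster of $x$ is $\mathcal C(x)$, and $\mathcal C_R(x)$ is the set of sites connected to $x$ within $\Lambda_R(x)$. An *$r$-arm* at $x$ is an open path from $x$ to distance $r$. Throughout, $L$ is large, and disjoint connections are bounded by the BK inequality [5].

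Let $G$ be the Green function of $-\Delta$ on $\mathbb R^d$. Our standing hypothesis is

**(H)** $d>6$, and $\tau(x):=\mathbf P(0\leftrightarrow x)\sim aG(x)$ as $x\to\infty$, for some $a>0$.

It holds for $d\ge11$ [11,14]. The following facts are known under (H).

* **(E1)** [16] An $r$-arm at $0$ has probability at most $Cr^{-2}$. In particular, all clusters are finite.
* **(E2)** [10, Thm. 2] An $r$-arm with at most $T$ edges has probability at most $Cr^{-2}e^{-cr^2/T}$.
* **(E3)** [10, Thm. 4, in weakened form] For each $k$, the probability that there is an $r$-arm at $0$ and $|\mathcal C(0)|\le\lambda r^4$ is at most $C_k\lambda^kr^{-2}$.
* **(E4)** [15] For percolation at $p_c(\mathbb Z^d)$ on any subgraph, the probability that some site is at chemical distance $T$ from a given site is at most $C/T$.
* **(E5)** [9] For $|x|=r$, $\mathbf P(0\leftrightarrow x\text{ within }\Lambda_r)\le Cr^{1-d}$.
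* **(E6)** [8, Thm. 1.1] For each $R$ there is a law $\pi_R$ such that $\mathbf P(\mathcal C_R(0)=S\mid 0\leftrightarrow V)\to\pi_R(S)$ as $\operatorname{dist}(0,V)\to\infty$, uniformly in the nonempty set $V$.

A *geodesic from $V$* is an open path whose $j$-th site is at chemical distance $j$ from $V$. Explore from $V$ generation by generation, as in [15], and stop at the generation containing $y$. The continuation of a geodesic beyond $y$ uses only unexplored edges. Hence, on any subgraph, (E4) and (E2) give
$$
\begin{aligned}
&\mathbf P(\text{a geodesic from }V\text{ continues }T\text{ steps beyond }y)\le C\,\mathbf P(y\leftrightarrow V)/T,\\
&\mathbf P(\text{a geodesic from }V\text{ moves distance }r\text{ within }T\text{ steps after }y)\le C\,\mathbf P(y\leftrightarrow V)\,r^{-2}e^{-cr^2/T}.
\end{aligned}\tag{2.1}
$$

Put $\kappa_s(x)=(1+|x|/L)^{-s}$ and $\kappa=\kappa_{d-2}$. The elementary convolution bounds are
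$$\tau*\kappa_s\asymp L^2\kappa_{s-2}\quad(2<s<d),\qquad \tau*\kappa^2\asymp L^2\kappa,\qquad \tau*\tau(x)\le C\langle x\rangle^{4-d}.\tag{2.2}$$

To identify the constants we need one further input. Let $\mathbb N_y$ be the excursion measure of super-Brownian motion from $y$, with total occupation measure $\zeta$, mass $|\zeta|$ and range $\mathcal R=\operatorname{supp}\zeta$. We normalize it so that $v(y)=\mathbb N_y[1-e^{-\zeta(\varphi)}]$ solves $-\Delta v+v^2=\varphi$. Let $\zeta_L=L^{-4}\sum_{x\in\mathcal C(0)}\delta_{x/L}$.

**(SB)** There are $c_1,c_2>0$ such that, for each $\lambda>0$,
$$L^2\,\mathbf P\big((\zeta_L,\mathcal C(0)/L)\in\cdot\,,\ |\zeta_L|>\lambda\big)\longrightarrow c_1\mathbb N_0\big((c_2\zeta,\mathcal R)\in\cdot\,,\ c_2|\zeta|>\lambda\big)$$
weakly, for the product of the weak and Hausdorff topologies.

Blanc-Renaudie and Hutchcroft [6] proved this, in a finer topology, for all sufficiently large $d$. Cabezas, Croydon, Fribergh and Kawamoto [7] proved the convergence of the measure and of the range for $d\ge11$.

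### *2.b The Variance and the Limit Law*

Let $d_W$ denote the Wasserstein distance, defined through 1-Lipschitz test functions.

**Theorem 1.** *Assume (H). For large $L$,*
$$cL^{d-6}\le\operatorname{Var}N_L\le(1-c)\,\mathbf E N_L\le CL^{d-6}.$$
*Moreover, for every $\varepsilon>0$,*
$$cL^{-(d-6)/2}\le d_W\!\left(\frac{N_L-\mathbf E N_L}{\sqrt{\operatorname{Var}N_L}},\ \mathcal N(0,1)\right)\le C_\varepsilon L^{-(d-6)/2+\varepsilon}.$$

Let $F_\pm=\{\pm1\}\times[-1,1]^{d-1}$, and let $\mathcal S$ be the event that $\mathcal R$ meets both sets. Define
$$w(y)=\mathbb N_y(\mathcal S),\qquad m_d=\int_{\mathbb R^d}\mathbb N_y\big[\,|\zeta|^{-1};\mathcal S\,\big]\,dy .$$
Off the faces, $w=w_{F_-}+w_{F_+}-w_{F_-\cup F_+}$, where $w_F$ is the maximal nonnegative solution of $\Delta v=v^2$ in $\mathbb R^d\setminus F$ [17].

**Theorem 2.** *Assume (H) and (SB). Then $0<\int|\nabla w|^2<m_d<\infty$, and*
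$$\mathbf E N_L\sim\frac{c_1}{c_2}\,m_d\,L^{d-6},\qquad \operatorname{Var}N_L\sim\frac{c_1}{c_2}\Big(m_d-\int_{\mathbb R^d}|\nabla w|^2\Big)L^{d-6}.$$
*In particular, $N_L/L^{d-6}$ converges in mean square to a positive constant.*

### *2.c Reduction to Three Lemmas*

For a subgraph $H$ of the lattice, let $n(H)$ be the number of its components meeting both faces. Thus $N:=N_L=n(\omega)$, and we put $\mu=\mathbf EN$. For a set of sites $S$, let $H\setminus S$ be $H$ with these sites deleted, and set
$$\delta_Sn(H)=n(H\setminus S)-n(H).$$

For a finite connected subgraph $K$, let $\nu(K)$ be the probability that $K$ is a cluster. On that event, the edges not touching $K$ keep their product law. Therefore
$$\mathbf E\sum_{K\text{ cluster of }\omega}\Phi(K,\omega\setminus K)=\sum_K\nu(K)\,\mathbf E\,\Phi(K,\omega\setminus K).\tag{2.3}$$

Write $(g,g')=\sum_K\nu(K)g(K)g'(K)$. A function $\varphi$ of sites is extended to clusters by $\varphi(K)=\sum_{x\in K}\varphi(x)$. With $u_g(x)=\mathbf E\,g(\mathcal C(x))$, we have $(g,\varphi)=\sum_x u_g(x)\varphi(x)$ and $u_\varphi=\tau*\varphi$. Set
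$$u(x)=u_n(x)=\mathbf P(\mathcal C(x)\text{ spans}),\qquad D(K)=\mathbf E\,\delta_Kn(\omega).$$
Apply (2.3) first to the spanning clusters, and then to the cluster of a given site. This yields two exact identities:
$$\operatorname{Var}N=\mu+(n,D),\qquad\quad(\varphi,D)=-\sum_x\varphi(x)u(x)\quad(\varphi\in\ell^1).\tag{2.4}$$

Let $A=A_-\cup A_+$, and let $A^x$ be a face at distance at least $L$ from $x$. The first lemma is proved in Appendix A.

**Lemma 1.**

*(a) For $x\notin\Lambda_{2L}$, $\mathbf P(x\leftrightarrow\Lambda_L)\le CL^{-2}\kappa(x)$. For all $x$, $u(x)\le \mathbf P(x\leftrightarrow A^x)\le CL^{-2}\kappa(x)$.*

*(b) Let $q(x)=\mathbf E[n(\mathcal C(x))/|\mathcal C(x)|]$. Then $q\le CL^{-6}\kappa_{d+1}$, and the event $|\mathcal C(x)|\le\lambda L^4$ contributes at most $C\lambda L^{-6}$ to $q(x)$. Also $\mu=\sum_xq(x)\asymp L^{d-6}$.*

*(c) We have*
$$\mathbf P(y\in\mathcal C(0),\ \operatorname{diam}\mathcal C(0)>r)\le Cr^{-2}\langle y\rangle^{4-d}.$$
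*If $|y|\le r/10$ and we also require $y\notin\mathcal C_R(0)$, the probability is at most $Cr^{-2}\theta_R(y)+Cr^{2-d}$, where*
$$\theta_R(y)=\sum_z\mathbf P(0\leftrightarrow z\text{ and }z\leftrightarrow y\text{ by edge-disjoint paths, not both inside }\Lambda_R).$$

Since $\theta_R\le\tau*\tau$, clusters are finite, and $d>6$, dominated convergence gives
$$\vartheta_R:=\sum_y\theta_R(y)\langle y\rangle^{2-d}\longrightarrow0\qquad(R\to\infty).\tag{2.5}$$

The next lemma says that $D(K)$ is asymptotically a sum over the sites of $K$. Define
$$\rho(x)=\min\{\operatorname{dist}(x,A)/L,\ L/|x|\},\qquad W_\eta=\{x:\rho(x)\le\eta\}.$$
Note that $W_1=\mathbb Z^d$. Call $g$ a *test function* if $g=n$, or if $g=\varphi$ with $|\varphi|\le\bar\varphi:=L^{-4}\kappa^2$.

**Lemma 2.** *There are finitely supported functions $h=h_L$ on $\mathbb Z^d$ such that*

*(i) $|h(x)|\le2d\,\mathbf P(x\leftrightarrow A)^2$;*

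*(ii) $\limsup_L L^{4-d}\sum_{x\in W_\eta}\kappa(x)|h(x)|\le C\sqrt\eta$ for each $\eta\in(0,1]$;*

*(iii) $(g,D+h)=o(L^{d-6})$, uniformly over test functions $g$.*

The last lemma supplies the error terms for Stein's method. Put
$$\Psi(\omega)=\sum_K\nu(K)\,n(K)\,\delta_Kn(\omega).$$

**Lemma 3.** *Both $\operatorname{Var}\Psi$ and $\sum_K\nu(K)n(K)\,\mathbf E[(\delta_Kn(\omega))^2]$ are at most $L^{d-6+o(1)}$.*

### *2.d Proof of Theorem 1 (assuming Lemmas 1–3)*

**The variance along subsequences.** Let $\tilde u_L(y)=L^2u(\lfloor Ly\rfloor)$ and $\tilde h_L(y)=L^4h(\lfloor Ly\rfloor)$. By Lemma 1(a), $\tilde u_L\le C\langle y\rangle^{2-d}$. By (i), the $\tilde h_L$ are uniformly bounded away from the faces, and are $O(\langle y\rangle^{4-2d})$ at infinity. Together with (ii), this makes them uniformly integrable and tight. So every sequence $L\to\infty$ has a subsequence along which
$$L^{6-d}\mu\to m\in(0,\infty),\qquad \tilde h_L\to h_\infty\ \text{ weakly in }L^1(\mathbb R^d).$$

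Combine (iii) with the second identity in (2.4), choosing $\varphi=\bar\varphi\operatorname{sgn}(\tau*h-u)$. This gives
$$\sum_x\kappa(x)^2\,|\tau*h(x)-u(x)|=o(L^{d-2}).$$
Next,
$$L^2\,\tau*h(\lfloor Ly\rfloor)=\int L^{d-2}\,\tau(\lfloor Ly\rfloor-\lfloor Ly'\rfloor)\,\tilde h_L(y')\,dy'.$$
The range $|y-y'|\le\delta$ contributes $O(\delta^2)$ in $L^1(dy)$. On its complement, the kernel converges uniformly to the bounded kernel $aG(y-y')$, by (H). It follows that
$$\tilde u_L\to u_\infty:=aG*h_\infty\quad\text{in }L^1_{\rm loc}.$$

The $\tilde u_L$ are bounded and the $\tilde h_L$ are uniformly integrable and tight, so $\int\tilde h_L\tilde u_L\to\int h_\infty u_\infty$. By (2.4), and (iii) with $g=n$,
$$L^{6-d}\operatorname{Var}N\to\sigma^2:=m-\int h_\infty u_\infty .$$

Let $h^\delta,u^\delta$ be the convolutions of $h_\infty,u_\infty$ with a smooth, compactly supported approximate identity. Then $-\Delta u^\delta=ah^\delta$, and both $u^\delta$ and $\nabla u^\delta$ are $O_\delta(\langle y\rangle^{2-d})$. Integration by parts gives $\int|\nabla u^\delta|^2=a\int h^\delta u^\delta$. Letting $\delta\to0$, we find that $\nabla u_\infty\in L^2$ and
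$$\sigma^2=m-\frac1a\int|\nabla u_\infty|^2.\tag{2.6}$$

**The inequality $\sigma^2<m$.** By Lemma 1(b), for every $\lambda>0$,
$$L^6q(\lfloor Ly\rfloor)\le\min\{\tilde u_L(y)/\lambda+C\lambda,\ C\langle y\rangle^{-d-1}\}.$$
If $u_\infty$ vanished, this would force $m=0$. Hence $u_\infty\ne0$ and $h_\infty\neq0$. Since $u_\infty$ decays at infinity, (2.6) gives $\sigma^2<m$.

**The inequality $\sigma^2>0$.** Take $\varphi(x)=L^{-4}h^\delta(x/L)$. Then
$$L^{6-d}(n-\varphi,n-\varphi)\to m-2\int h^\delta u_\infty+\int h^\delta u^\delta,$$
and the right side tends to $\sigma^2$ as $\delta\to0$.

Fix $s<1$, and put $r=sL$ and $\tau_r(x)=\mathbf P(0\leftrightarrow x,\ \operatorname{diam}\mathcal C(0)\le r)$. Clusters of diameter at most $r$ do not span, so
$$(n-\varphi,n-\varphi)\ge\sum_{\operatorname{diam}K\le r}\nu(K)\varphi(K)^2=\int_{[-\pi,\pi]^d}|\hat\varphi(k)|^2\,\hat\tau_r(k)\,\frac{dk}{(2\pi)^d}.$$
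The last equality holds for every $\varphi\in\ell^1$, so $\hat\tau_r\ge0$.

Summing over $|x|\le br$, (H) and Lemma 1(c) give $\sum_x\tau_r(x)\ge(cb^2-Cb^4)r^2$. Choosing $b$ small, and using that $\tau_r$ is supported in $\Lambda_r$, we obtain $\hat\tau_r(k)\ge cr^2$ for $\|k\|_1\le1/r$. Let $L\to\infty$ and then $\delta\to0$. The result is
$$\sigma^2\ge cs^2\int_{\|k\|_1\le1/s}|\hat h_\infty(k)|^2\,dk,$$
which is positive for small $s$.

Thus $0<\sigma^2<m$ along every such subsequence. This proves the variance bounds.

**The limit law.** Sample $K$ with probability $\nu(K)n(K)/\mu$, independently of $\omega$. By (2.3), $N^*=1+n(\omega\setminus K)$ has the size-biased law of $N$. The size-bias inequality ([12]; [18, Thm. 3.20]) bounds the distance in Theorem 1 by
$$\frac{\mu\sqrt{\operatorname{Var}\mathbf E[N^*-N\mid\omega]}}{\operatorname{Var}N}+\frac{\mu\,\mathbf E[(N^*-N)^2]}{(\operatorname{Var}N)^{3/2}}.$$
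Here $N^*-N=1+\delta_Kn(\omega)$ and $\mu\,\mathbf E[N^*-N\mid\omega]=\mu+\Psi$. Lemma 3 therefore gives the upper bound.

For the lower bound, test against the distance to the set $(\mathbb Z-\mu)/\sqrt{\operatorname{Var}N}$. ∎

## 3. The Effect of Removing a Cluster

### *3.a The Sites which Matter*

Let $Y$ consist of $A$ together with all sites on simple open paths with both ends in $A$. In any subgraph of $\omega$, deleting sites outside $Y$ leaves $n$ unchanged. By BK,
$$\mathbf P(x\in Y)\le\mathbf P(x\leftrightarrow A)^2.\tag{3.1}$$

Near the faces $Y$ is too large for our purposes, so we also use a thinner set. For a subgraph $H$ with finite components, define:

* $\Gamma(H)$, the set of sites $x$ lying on a simple path of $H$ with both ends in $A^x$;
* $\gamma(H)$, the union of one shortest $A_-$–$A_+$ path from each spanning component, chosen by a rule depending only on that component;
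* $Z(H)=\Gamma(H)\cup\gamma(H)$.

Delete the sites of a finite set $S$ one at a time, obtaining $H=H_0,H_1,\dots$. Then
$$\sum_i|n(H_i)-n(H_{i-1})|\le5d\,|S\cap Z(H)|.\tag{3.2}$$
Indeed, deleting $x$ raises $n$ by at most $2d$. It can raise $n$ only if $x$ joins two of the resulting spanning components, and then $x\in\Gamma(H)$. The total decrease exceeds the total increase by $n(H)-n(H\setminus S)$, which is at most $|S\cap\gamma(H)|$.

The following lemma is proved in Appendix B.

**Lemma 4.** *Fix $\varepsilon>0$, and let $\mathcal G$ be the event that all of the following hold.*

*(G1) For $1\le s\le L$, every $s$-arm starting in $\Lambda_{3L}$ has at least $s^2L^{-\varepsilon}$ sites.*

*(G2) Every simple path $P$ in a spanning cluster has $\sum_{x\in P}\kappa_3(x)\le L^{2+\varepsilon}$.*

*(G3) No cluster contains more than $L^{3\varepsilon}$ vertex-disjoint $A_-$–$A_+$ paths.*

*Then $\mathbf P(\mathcal G^c)$ decays faster than every power of $L$.*

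Call a spanning cluster *regular* if it obeys (G2) and (G3). Every subgraph $H$ of a regular cluster has a *certificate* $Z^*(H)$, by which we mean a set of sites such that
$$\sum_{x\in Z^*(H)}\kappa_3(x)\le2L^{2+4\varepsilon},\qquad S\cap Z^*(H)=\emptyset\ \Longrightarrow\ \delta_Sn(H)=0.\tag{3.3}$$
To construct it, take in each spanning component a maximal family of disjoint $A_-$–$A_+$ paths, and link them by simple paths. At most $2L^{3\varepsilon}$ paths are used in total. If $S$ avoids them, each such component still contains a spanning component. By maximality it contains no second one.

**Lemma 5.**

*(a) $\mathbf E|Z(\omega)|\le CL^{d-4}$.*

*(b) For $1/L\le\eta\le1$, $\ \sum_{x\in W_\eta}\kappa(x)\,\mathbf P(x\in Z(\omega))\le C\sqrt\eta\,L^{d-4}$.*

*(c) For every site $x$ and finite set $S$, $\ \sum_y\langle x-y\rangle^{4-d}\,\mathbf P(y\in Z(\omega\setminus S))\le C_\varepsilon L^\varepsilon$.*

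**Proof.** We have $Z(\omega\setminus S)\subset Y$. Outside $\Lambda_{2L}$, (3.1) gives $\mathbf P(y\in Y)\le CL^{-4}\kappa(y)^2$. This handles those sites in (a) and (c).

For $V\subset\Lambda_{2L}$, let $Q_V$ be the number of spanning components of $\omega\setminus S$ meeting $V$. For $1\le T\le L^2$,
$$\mathbf E|Z(\omega\setminus S)\cap V|\le C|V|L^{-2}/T+2T\,\mathbf EQ_V.\tag{3.4}$$
To see this, note first that $\mathbf P(y\in\Gamma(\omega))\le CL^{-4}$. A site $y$ of $\gamma$ which is at least $T$ steps from both ends is covered by (2.1), applied to geodesics from $A^y$. Each component has at most $2T$ other sites in $\gamma$.

For (a), take $S=\emptyset$, $V=\Lambda_{2L}$ and $T=L^2$, and use $\mathbf EQ_V\le\mu$.

For (b), let $V$ consist of the $O(\eta L^d)$ sites within distance $\eta L$ of $A$, and take $T=\lceil\sqrt\eta L^2\rceil$. On the rest of $W_\eta$ we have $\kappa\le\eta$, so (a) suffices there.

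For (c), take $V=\Lambda_r(z)\cap\Lambda_{2L}$, with $z\in\Lambda_{2L}$ and $1\le r\le L/10$. Each component counted by $Q_V$ contains a simple path from $V$ to $A^z$. This path crosses the shell $2r\le|y-z|\le3r$. On $\mathcal G$ the crossing has at least $r^2L^{-\varepsilon}$ sites, each of which has an $r$-arm and a disjoint $L/2$-arm. Hence $\mathbf EQ_V\le C_\varepsilon r^{d-4}L^{\varepsilon-2}$.

With $T=r^2$, the right side of (3.4) is at most $C_\varepsilon r^{d-2}L^{\varepsilon-2}$. By covering, this bound extends to the intersection of $\Lambda_{2L}$ with any cube of radius $r\le2L$. Summing over dyadic values of $|x-y|$ proves (c). ∎

**Lemma 6.** *Fix $\eta>0$. For $x\notin W_\eta$ and $0<|y-x|\le L^{3/4}$,*
$$\mathbf P(x,y\in Y)\le C_\eta\big(L^{-4}\langle x-y\rangle^{2-d}+L^{-8}\big).$$

**Proof.** Put $r=\eta L$, and let $\beta=C_\eta L^{-2}$ bound the probability of an $r/3$-arm. Let $P$ be a simple open path through $x$ with both ends in $A$. If $y\in P$, then $x\leftrightarrow y$ occurs disjointly from arms at $x$ and at $y$. This has probability at most $\beta^2\tau(x-y)$.

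Otherwise, follow the two disjoint paths from $y$ to $A$ until they hit $P$ or leave $\Lambda_{r/2}(x)$. Summing over the hitting points, there are four cases.

* Neither path hits $P$. There are four disjoint arms, which gives $\beta^4$.
* Exactly one hits $P$, at $z$. There are disjoint connections $x\leftrightarrow z$, $z\leftrightarrow y$ and arms at $x,y,z$. This gives $\beta^3\,\tau*\tau(x-y)$.
* They hit $P$ on opposite sides of $x$. There is a cycle through $x$ and $y$, with arms at the two hitting points. This gives $\beta^2(\tau*\tau(x-y))^2$.
* They hit $P$ on the same side of $x$, possibly at $x$. Rerouting $P$ through $y$ gives $\beta^2\tau(x-y)$.

The claim follows from (2.2), since $8-2d\le2-d$. ∎

### *3.b Proof of Lemma 2*

Order $\mathbb Z^d$ by increasing $\rho$, breaking ties lexicographically. Each $W_\eta$ is then an initial segment. Let $K_{<x}$ be the set of sites of $K$ preceding $x$, and put
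$$\nabla_x(S)=n(\omega\setminus(S\cup\{x\}))-n(\omega\setminus S).$$
Then
$$|\nabla_x(S)|\le2d\,\mathbf 1[x\in Y],\qquad D(K)=\sum_{x\in K}\mathbf E\,\nabla_x(K_{<x}).$$

All test functions are dominated by $\bar g=n+\bar\varphi$. The measure $\bar\nu=\bar g\,\nu$ satisfies
$$\bar\nu(K\ni x)\le CL^{-2}\kappa(x),\qquad\bar\nu(K\ni x,y)\le CL^{-2}\langle x-y\rangle^{4-d}.\tag{3.5}$$
Let $K^{x}$ be the set of sites connected to $x$ in $K$ within $\Lambda_R(x)$. For $|x-y|\le L/10$,
$$\bar\nu(K\ni x,y;\ y\notin K^{x})\le CL^{-2}\theta_R(y-x)+CL^{2-d}.\tag{3.6}$$
For the part $n\nu$ these bounds are Lemma 1. For the part $\bar\varphi\nu$, attach the third site to a path from $x$ to $y$ and use $\tau*\bar\varphi\le CL^{-2}\kappa$.

**Step 1: sites near the faces or far away.** By (3.2), (3.5) and Lemma 5(b),
$$\sum_K\bar\nu(K)\sum_{x\in K\cap W_\eta}\mathbf E|\nabla_x(K_{<x})|\le C\sqrt\eta\,L^{d-6}.\tag{3.7}$$

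**Step 2: localization.** Fix $\eta_0>0$ and $R$. We claim that
$$\sum_K\bar\nu(K)\sum_{x\in K\setminus W_{\eta_0}}\mathbf E\big|\nabla_x(K_{<x})-\nabla_x(K^x_{<x})\big|\le\big(C_{\eta_0}\vartheta_R+o(1)\big)L^{d-6}.\tag{3.8}$$
There are $O(L^d)$ sites outside $W_{\eta_0}$, so we may work on $\mathcal G$, with $\varepsilon=1/20$. Both increments vanish unless $x\in Y$ and the cluster $\mathcal C(x)$ of $\omega$ spans. In that case let
$$Z^x=\bigcup_{S\subset\Lambda_R(x)}Z^*(\mathcal C(x)\setminus S).$$
The two increments agree unless $K\setminus K^x$ contains one of the following:

1. a site $y\in Y$ with $|y-x|\le L^{3/4}$;
2. a site $y\in Z^x$ with $|y-x|>L^{3/4}$.

Indeed, if there is no site of the first kind, the nearby sites of $K_{<x}\setminus K^x$ can be restored without changing $n$. If there is also none of the second kind, (3.3) lets us restore the distant ones. This applies both before and after the deletion of $x$.

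By (3.6) and Lemma 6, sites of the first kind contribute at most
$$C_{\eta_0}L^d\sum_{|y|\le L^{3/4}}\big(L^{-2}\theta_R(y)+L^{2-d}\big)\big(L^{-4}\langle y\rangle^{2-d}+L^{-8}\big)\le\big(C_{\eta_0}\vartheta_R+o(1)\big)L^{d-6}.$$

For sites of the second kind, $|x|\le L/\eta_0$ and $d\ge7$ give
$$\langle x-y\rangle^{4-d}\le|x-y|^{-3}\le C_{\eta_0}L^{-9/4}\kappa_3(y).$$
Also $\sum_{x\notin W_{\eta_0}}\mathbf P(x\in Y)\le C_{\eta_0}L^{d-4}$. By (3.3) and (3.5), their contribution is at most
$$C_{\eta_0,R}\,L^{d-4}\,L^{-2}\,L^{-9/4}\,L^{2+4\varepsilon}=o(L^{d-6}).$$
This proves (3.8).

**Step 3: averaging over the local shape.** Uniformly over $x\notin W_{\eta_0}$, sets $S\subset\Lambda_R$ and test functions $g$,
$$\mathbf E[g(\mathcal C(x));\ \mathcal C_R(x)=x+S]=\pi_R(S)\,u_g(x)+o(L^{-2}).\tag{3.9}$$
For $g=n$, apply (E6) to each term of
$$n(\mathcal C(x))=\mathbf 1[x\leftrightarrow A_-]+\mathbf 1[x\leftrightarrow A_+]-\mathbf 1[x\leftrightarrow A].$$
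Each of these events has probability $O(L^{-2})$. For $g=\varphi$, apply (E6) to the events $x\leftrightarrow z$ with $|z-x|>\sqrt L$. The remaining $z$ contribute $O(L^{-3})$.

Now set $h=0$ on $W_{\eta_0}$, and elsewhere put
$$h(x)=-\sum_S\pi_R(S)\,\mathbf E\,\nabla_x\big((x+S)_{<x}\big).$$
Property (i) follows from (3.1).

Multiply (3.9) by $\mathbf E\nabla_x((x+S)_{<x})=O(L^{-4})$ and sum over $x$ and $S$. Combining the result with (3.7) and (3.8) gives
$$|(g,D+h)|\le\big(C\sqrt{\eta_0}+C_{\eta_0}\vartheta_R+o(1)\big)L^{d-6}.$$

Repeat this with $g=\bar\varphi$, with $\mathbf E|\nabla_x|$ in place of $\mathbf E\nabla_x$, and with $x$ restricted to $W_\eta$. Since $\tau*\bar\varphi\ge cL^{-2}\kappa$, we obtain, uniformly in $\eta\geq 1/L$,
$$L^{4-d}\sum_{x\in W_\eta}\kappa(x)|h(x)|\le C\sqrt\eta+C_{\eta_0}\vartheta_R+o(1).$$
By (2.5), a diagonal choice of $\eta_0=\eta_0(L)\to0$ and $R=R(L)\to\infty$ yields (ii) and (iii). ∎

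### *3.c Proof of Lemma 3*

Irregular spanning clusters have total $\nu$-mass at most $|A|\,\mathbf P(\mathcal G^c)$. The counts $n$ and the mass $\mu$ are bounded by powers of $L$. We may therefore discard irregular clusters, and the event $\mathcal G^c$, in what follows.

**The second moment.** We have $\delta_Kn(\omega)=\sum_{K'}\delta_Kn(K')$, where the sum runs over the clusters of $\omega$. On $\mathcal G$, each term is at most $\min\{L^{3\varepsilon},\,5d|K\cap Z(K')|\}$ in absolute value. Thus
$$(\delta_Kn(\omega))^2\le CL^{3\varepsilon}|K\cap Z(\omega)|+C\sum_{K'\ne K''}|K\cap Z(K')|\,|K\cap Z(K'')|.$$
Take expectations and sum against $\nu(K)n(K)$. By Lemmas 1(a) and 5(a), the first term gives $O(L^{d-6+3\varepsilon})$. By (2.3) and Lemma 1(c), the second gives at most
$$CL^{-2}\sum_{K'}\nu(K')\sum_{x\in Z(K')}\sum_y\langle x-y\rangle^{4-d}\,\mathbf P\big(y\in Z(\omega\setminus K')\big).$$
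This is $O(L^{d-6+\varepsilon})$ by Lemma 5(a) and (c).

**The variance of $\Psi$.** The variable $\Psi$ is the sum over the clusters of $\omega$ of
$$\psi(K)=\sum_{K_2}\nu(K_2)\,n(K_2)\,\delta_{K_2}n(K),$$
which vanishes unless $K$ spans. By (2.3),
$$\operatorname{Var}\Psi=(\psi,\psi)+\sum_{K,K_1,K_2}\nu(K)\nu(K_1)\nu(K_2)\,\psi(K_1)\,n(K_2)\,\delta_{K_1}\delta_{K_2}n(K),$$
where
$$\delta_{K_1}\delta_{K_2}n(K)=n(K\setminus(K_1\cup K_2))-n(K\setminus K_1)-n(K\setminus K_2)+n(K).$$
Only triples of spanning clusters contribute.

By (3.3) and Lemma 1(a), the spanning clusters meeting a given certificate have $\nu$-mass $O(L^{4\varepsilon})$. In particular $|\psi|\le CL^{7\varepsilon}$ on regular clusters, so $(\psi,\psi)\le CL^{d-6+14\varepsilon}$.

For regular $K$, the second difference is at most $2L^{3\varepsilon}$ in absolute value. By (3.3), it vanishes unless one of the two clusters, say $K_i$, meets $Z^*(K)$, and the other meets $Z^*(K)\cup Z^*(K\setminus K_i)$. Such pairs have mass $O(L^{8\varepsilon})$. The triple sum is therefore $O(L^{d-6+18\varepsilon})$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

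## 4. The Scaling Limit and the Constants

To prove Theorem 2 it remains to identify the subsequential limits $m$ and $u_\infty$ in (2.6). A face has empty interior, so Hausdorff convergence alone does not decide whether a cluster meets it. The next lemma closes this gap.

**Lemma 7.** *Given $\delta,\varepsilon>0$ and $M\ge1$, there is $J$ with the following property. For large $L$, the probability that $\mathcal C(0)\subset\Lambda_{ML}$ but $\mathcal C(0)$ is not a union of at most $J$ connected sets of diameter at most $\delta L$ is at most $\varepsilon L^{-2}$.*

**Proof.** Let $T=\lfloor sL^2\rfloor$, with $s$ small. We have $\mathbf E|\mathcal C(0)\cap\Lambda_{ML}|\le CM^2L^2$. So for some residue class modulo $T$, the expected number of sites of $\Lambda_{ML}$ whose chemical distance from $0$ lies in that class is at most $CM^2/s$. Call these sites seeds.

Suppose $\mathcal C(0)\subset\Lambda_{ML}$, and take a shortest-path spanning tree rooted at $0$. Each site descends, within $2T$ generations, either from $0$ or from a seed with a descendant $T$ generations later. As our connected sets we use the first $2T$ generations below $0$ and below each such seed.

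By (2.1), the expected number of such seeds is at most $CM^2s^{-2}L^{-2}$. Again by (2.1), the probability that one of the sets has diameter above $\delta L$ is at most $CM^2s^{-1}(\delta L)^{-2}e^{-c\delta^2/s}$. Choose $s$ small, and then choose $J$ by Markov's inequality. ∎

**Proof of Theorem 2.** Fix $\lambda>0$ and condition on $|\zeta_L|>\lambda$. By (SB) and Lemma 7, the number of connected pieces needed at each scale $\delta$ is tight. After passing to a further subsequence, Skorokhod's theorem lets us assume that, almost surely, the convergence in (SB) holds and these numbers stay bounded for each $\delta=1/k$. We claim that then
$$\mathbf 1\big[(\lfloor Ly\rfloor+\mathcal C(0))\cap A_-\ne\emptyset\big]\longrightarrow\mathbf 1\big[(y+\mathcal R)\cap F_-\ne\emptyset\big]\quad\text{in }L^1(dy).\tag{4.1}$$

These functions have a common bounded support. If $y+\mathcal R$ misses $F_-$, the left side eventually vanishes.

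For almost every other $y$, the set $y+\mathcal R$ meets the relative interior of $F_-$. Indeed, for fixed $y_1$, the exceptional $(y_2,\dots,y_d)$ lie at sup-distance exactly $1$ from a compact set. Such a level set has no density points, and so it is null.

It therefore suffices to consider $y$ for which $y+\mathcal R$ contains a point $z\in F_-$ farther than $2\delta$ from the rim. One of the $J$ pieces, translated by $\lfloor Ly\rfloor$, comes within $o(L)$ of $Lz$, uniformly in $y$. Its transverse coordinates lie in $[-L,L]$, and its first coordinates fill an interval of integers. So it meets $A_-$ unless an endpoint of that interval is within $o(L)$ of $-L$. This exception confines $y_1$ to $2J$ intervals of length $o(1)$, which proves (4.1). The same holds for $A_+$.

Consequently, for $\phi\in C_c(\mathbb R^d)$ and $j=0,1$,
$$L^2\!\int\!\phi(y)\,\mathbf E\big[n(\lfloor Ly\rfloor+\mathcal C(0))\,|\zeta_L|^{-j};\ |\zeta_L|>\lambda\big]\,dy\ \to\ c_1\!\int\!\phi(y)\,\mathbb N_y\big[(c_2|\zeta|)^{-j};\ \mathcal S,\ c_2|\zeta|>\lambda\big]\,dy .$$
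Lemma 1(b) allows us to let $\lambda\to0$ and, for $j=1$, to let $\phi\uparrow1$. Hence
$$u_\infty=c_1w,\qquad m=(c_1/c_2)\,m_d .$$

It remains to check that $a=c_1c_2$. Take a nonzero $\phi\ge0$ in $C_c(\mathbb R^d\setminus\{0\})$. By (H), $L^2\mathbf E\,\zeta_L(\phi)\to a\int G\phi$. Clusters with $|\zeta_L|\le\lambda$ contribute $O(\lambda)$ by (E1), and $L^2\mathbf E[\zeta_L(\phi)^2]$ is bounded by the tree-graph inequality [2]. So by (SB) the same limit equals $c_1c_2\,\mathbb N_0[\zeta(\phi)]=c_1c_2\int G\phi$.

Substituting in (2.6) gives $\sigma^2=(c_1/c_2)(m_d-\int|\nabla w|^2)$. The limits do not depend on the subsequence, and $0<\sigma^2<m<\infty$ was shown in Section 2.d. ∎

**Remark.** We have not treated free boundary conditions, nor removed the factor $L^{\varepsilon}$ in Theorem 1. For $7\le d\le10$ the results remain conditional on the stated hypotheses.

## Appendix A. Connectivity Bounds

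Here we prove Lemma 1.

**(a)** Hitting probabilities of cubes are studied in [3]. We include a short proof of the bound we need.

Let $T=L^2$, and consider a shortest open path from $x\notin\Lambda_{2L}$ to $\Lambda_L$. By (E2), the probability that it exists and has fewer than $2T$ edges is at most $CL^{-2}\kappa(x)$.

Otherwise it contains $T$ sites $y$ with between $T$ and $2T$ steps remaining. Use the first bound in (2.1) for $y\in\Lambda_{2L}$, and the second for the other $y$. The probability of this case is then at most
$$\frac CT\sum_y\tau(x-y)\,L^{-2}e^{-c|y|^2/L^2}\le CL^{-2}\kappa(x).$$
For $x\in\Lambda_{2L}$, the bound on $\mathbf P(x\leftrightarrow A^x)$ is (E1).

**(b)** Summing (E3) over dyadic volumes gives, for every $k\geq1$,
$$\mathbf E\big[|\mathcal C(x)|^{-1};\ r\text{-arm at }x,\ |\mathcal C(x)|\le\lambda r^4\big]\le C_k\lambda^kr^{-6}.$$
With $r=L$, this is the assertion about small clusters.

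Put $t=1+|x|/L$. If $\mathcal C(x)$ spans, then $x$ has an $r$-arm with $r=Lt/4$. Taking $\lambda=1/t$ and $k=d$, we get
$$q(x)\le t\,u(x)\,r^{-4}+Ct^{-d}r^{-6}\le CL^{-6}t^{-d-1}.$$
This recovers the bound $\mu\le CL^{d-6}$ of [10].

For the lower bound, let $X(K)=|K\cap A_-|\,|K\cap A_+|$. Then $\sum\nu X\ge cL^d$ by (H), and $\sum\nu X^2\le CL^{d+6}$ by the fourth-moment bound of [1, Lemma 2]. The Cauchy–Schwarz inequality gives $\mu\ge cL^{d-6}$.

**(c)** We may assume that $r$ is large. If $|y|>r/10$, the bound $\tau(y)$ suffices. Otherwise, take a simple open path $P$ from $0$ to $y$.

Suppose first that $P$ leaves $\Lambda_{r/5}$. Split it at its first boundary site. By (E5), this case has probability at most $Cr^{2-d}$.

If $P$ stays in $\Lambda_{r/5}$, connect a site of the cluster outside $\Lambda_{r/2}$ to $P$. This produces an $r/4$-arm at some $z\in P$, edge-disjoint from $P$. The sum over $z$ is at most $Cr^{-2}\,\tau*\tau(y)$. When $y\notin\mathcal C_R(0)$ the path $P$ must leave $\Lambda_R$, and $\theta_R$ replaces $\tau*\tau$. ∎

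## Appendix B. Regularity of Spanning Clusters

Here we prove Lemma 4. Property (G1) follows from (E2) and a union bound.

**(G2).** For $v\in A_-$, let $\ell_v$ be the largest $\kappa_3$-weight of a simple open path starting at $v$. Expand $\ell_v^k$ and order the $k$ sites along the path. By BK and (2.2),
$$\mathbf E\,\ell_v^k\le k!\,\|\tau*\kappa_3\|_\infty^k\le C_kL^{2k}.$$
Every simple path in $\mathcal C(v)$ is covered by two simple paths starting at $v$. Markov's inequality with large $k$, and a union bound over $v$, give (G2).

**(G3).** In an open tree rooted at $v\in A_-$, count the sites of $\Lambda_{2L}$ which have a descendant at distance at least $L/2$. Let $X_v$ be the maximum of this count over all such trees. We claim that
$$\mathbf EX_v^k\le C_kL^{2k}.$$

Mark $k$ counted sites, take the subtree they span together with $v$, and suppress its unmarked non-root vertices of degree two. If the reduced tree has $j\geq1$ leaves, it has at most $k+j-1$ non-root vertices. Its leaves carry $L/2$-arms, which are edge-disjoint from each other and from the subtree. By BK, each edge of the reduced tree contributes a factor $\tau$, and each leaf a factor $CL^{-2}$.

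Sum over the positions of the vertices, starting from the leaves. Up to powers of $L$, the function attached to each non-root vertex is at most $C\kappa$:

* at a marked vertex, because it lies in $\Lambda_{2L}$;
* at an unmarked vertex, because it has at least two children and $\kappa_{d-4}^2\le\kappa$.

Each summation then gives $\tau*\kappa\le CL^2\kappa_{d-4}$, which continues the induction. The total is at most $C_kL^{2(k+j-1)}L^{-2j}$, and the claim follows. So, outside an event of superpolynomially small probability, $X_v\le L^{2+\varepsilon}$ for all $v\in A_-$.

Now suppose that $\mathcal C(v)$ contains $M$ disjoint simple $A_-$–$A_+$ paths. Extend them to a spanning tree rooted at $v$. On each path, the site nearest the root is at distance at least $L$ from one of the two endpoints, say $e$. The segment between them consists of ancestors of $e$, and it crosses the shell $\{L/2\le|z-e|\le L\}\subset\Lambda_{2L}$.

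By (G1), this crossing contributes at least $L^{2-\varepsilon}/9$ to $X_v$. Hence $M\le9L^{2\varepsilon}\le L^{3\varepsilon}$. ∎
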